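\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Square Turning Maps and a Four Dimensional Euclidean Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}

\begin{document}
\maketitle
\begin{abstract}
We study Schwartz's alternating grid system, the map obtained by turning the squares of two planar grids in alternation. We show that almost every point is periodic, for every irrational ratio of side lengths and every relative position of the grids. We also show that the $4$-dimensional compactification is tiled almost everywhere by periodic polytopes having the symmetry of the Weyl group of order $192$. Schwartz conjectured both statements, the first for grids with a common vertex. The proofs rest on a $4$-dimensional Euclidean algorithm and use no computer calculations.
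\end{abstract}

\section{Introduction}

\subsection{Background}

A {\it polytope exchange transformation\/} (PET) cuts a polytope into finitely many pieces and reassembles them by translations. Such a map often has open sets of periodic points, and one would like to know whether they fill the domain. The known answers come mostly from renormalization in the plane, as in [{\bf AKT\/}], [{\bf Hoo\/}] and [{\bf S2\/}]. The answer can depend on the parameter. In Hooper's family [{\bf Hoo\/}], almost every point is periodic for almost every parameter, but this fails for certain irrational parameters.

For $s>0$ and $z\in\C$, consider the square grid of side $s$, parallel to the axes, with a vertex at $z$. Let $R_{s,z}$ give each open square of this grid a clockwise quarter turn. The {\it alternating grid system\/} is the infinite rectangle exchange
$$g_{s,z}=(R_{1,0}\circ R_{s,z})^2 .$$
A {\it periodic island\/} is a maximal open rectangle on which all iterates are defined and the map is periodic.

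For irrational $s$, Schwartz [{\bf S1\/}] compactified $g_{s,z}$ to a PET on a $4$-dimensional parallelotope. The plane becomes a leaf of an invariant foliation, and $z$ selects the leaf. He showed that the fixed points have positive density, and that the same holds for an unbounded sequence of periods. The second result uses his computer-aided renormalization [{\bf S2\/}] of the {\it octagonal PET\/}, an invariant $2$-plane transverse to the leaves. Almost every point of that plane is periodic, but the plane meets each leaf in a countable set. We know of no stronger earlier result about $g_{s,z}$.

\subsection{Dynamical Results}

Our main result replaces positive density by full measure.

\begin{theorem}\label{main}
Let $s>0$ be irrational and let $z\in\C$ be arbitrary. Then almost every point of $\C$ is periodic for $g_{s,z}$.
\end{theorem}

The case $z=0$ is the periodicity assertion of [{\bf S1\/}, Conjecture 1.1]. That conjecture also allows rational $s$, which is elementary: the common lines of the two grids bound invariant squares, and the displacements lie in a lattice.

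Call a vector in $\{\pm1\}^4$ {\it even\/} or {\it odd\/} according to its number of minus signs. Define
$$P(\ell_+,\ell_-)=\{c\in\R^4|\ \sigma\cdot c<\ell_+\ \mbox{for even }\sigma,\ \ \sigma\cdot c<\ell_-\ \mbox{for odd }\sigma\}.$$
This polytope is invariant under the coordinate permutations and the even sign changes. These form the Weyl group $W(D_4)$ of order $192$, called the $E_4$ Weyl group in [{\bf S1\/}].

\begin{theorem}\label{tiling}
Let $s$ be irrational. In suitable linear coordinates, the domain of the compactification contains a family of disjoint open polytopes, called tiles, with the following properties.
\begin{enumerate}
\item Each tile is a translate of some $P(\ell_+,\ell_-)$, where $\{\ell_+,\ell_-\}$ occurs in the subtractive Euclidean algorithm for $\{1,s\}$.
\item The PET translates each tile onto a tile, and each tile is periodic.
\item The tiles cover almost all of the domain, and almost all of every leaf.
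\end{enumerate}
\end{theorem}

In each leaf, the tiles therefore refine the tiling by periodic islands. This proves [{\bf S1\/}, Conjecture 1.9], which was established there for the fixed polytope.

The tiles also display the continued fraction of $s$. Let $r_0=\max(1,s)$ and $r_1=\min(1,s)$, and write $r_{k-1}=a_kr_k+r_{k+1}$ with $a_k$ an integer and $0<r_{k+1}<r_k$.

\begin{theorem}\label{cf}
Let $s\in(0,1)$ be irrational and $z=0$. For $k\ge2$ and $0\le j<a_k$ put $I_{kj}=(jr_k+r_{k+1},(j+1)r_k)$. The rectangles
$$(0,r_k)\times I_{kj}\quad(k\ \mbox{odd}),\hskip30pt I_{kj}\times(0,r_k)\quad(k\ \mbox{even})$$
are cross sections of tiles. Each lies in a periodic island with an edge on a coordinate axis.
\end{theorem}

\noindent{\bf Remark:\/} Conjecture 1.1 of [{\bf S1\/}] also says, informally, that islands along the two axes encode the continued fraction. Theorem \ref{cf} gives this for the refined tiling. We do not prove that these rectangles are entire islands.

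\subsection{The Method}

We never compute a first return map. Instead we run an algorithm on a point $c\in\R^4$ and a pair $(\ell_+,\ell_-)$. If $c$ is outside $P(\ell_+,\ell_-)$, we move the origin across a facet and replace one parameter by the difference of the two. The algorithm involves choices. We show that the outcome depends neither on the choices nor on the point of the PET orbit at which we start. We then show that the algorithm stops almost everywhere on each leaf.

The compactification is Schwartz's. The idea of enlarging the orbits by partial Weyl group symmetries comes from the experiments in [{\bf S1\/}, \S8], and our moves were suggested by the renormalization in [{\bf S2\/}]. Independence of the choices is proved in the manner of Newman's diamond lemma [{\bf N\/}]. Our proofs use no result from these papers.

\subsection{Organization}

\begin{itemize}
\item In \S2 we define the algorithm.
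\item In \S3 we show that its outcome is independent of the choices.
\item In \S4 we construct the tiles and prove Theorem \ref{cf}.
\item In \S5 we show that the tiles are dense in every leaf.
\item In \S6 we pass from density to full measure, finishing Theorems \ref{main} and \ref{tiling}.
\end{itemize}

\section{The Algorithm}

\subsection{States and Walls}

A {\it wall\/} is a vector $\sigma\in\{\pm1\}^4$. The {\it distance\/} between two walls is the number of places where they differ. Walls at distance $1$ are {\it neighbors\/}.

A {\it state\/} is a triple $\xi=(c;\ell_+,\ell_-)$, with $c\in\R^4$ and with positive parameters $\ell_\pm$ of irrational ratio. Let $L=\Z\ell_++\Z\ell_-$. We always assume that $\sigma\cdot c\notin L$ for every wall $\sigma$. Statements about a region of states refer to these generic points of the region. We write $\xi+y$ for $(c+y;\ell_+,\ell_-)$.

Let $\ell_\sigma$ be $\ell_+$ or $\ell_-$ as $\sigma$ is even or odd, and let $\ell'_\sigma$ be the other parameter. The {\it excess\/} of $\sigma$ is
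$$h_\sigma=\sigma\cdot c-\ell_\sigma .$$
The wall is {\it violated\/} if $h_\sigma>0$ and {\it satisfied\/} otherwise. Opposite walls are never both violated. Let $N(\xi)$ be the set of violated walls. We call $\xi$ {\it terminal\/} if $N(\xi)$ is empty, that is, if $c\in P(\ell_+,\ell_-)$.

Write $\alpha>\beta$ for the two parameters and put $\gamma=\alpha-\beta$. We call $\alpha$ the {\it height\/}. A wall is {\it large\/} if $\ell_\sigma=\alpha$ and {\it small\/} otherwise. All our definitions are invariant under signed permutations of the coordinates, provided that an odd number of sign changes swaps $\ell_+$ and $\ell_-$.

We also use the coordinates
$$A=c_1+c_2,\quad B=c_1-c_2,\quad U=c_3+c_4,\quad V=c_3-c_4,$$
and then we write a state as $(a,b,u,v;\ell_+,\ell_-)$. Viewed as linear functions, the even walls are $\pm A\pm U$ and $\pm B\pm V$. The odd walls are $\pm A\pm V$ and $\pm B\pm U$. The neighbors of $A+U$ are $A\pm V$ and $\pm B+U$. Changing the sign of one of $A,B,U,V$ is a symmetry. So is exchanging $A$ with $B$, or $U$ with $V$, while swapping $\ell_\pm$. A {\it slice\/} is the plane of states with given $u,v,\ell_+,\ell_-$.

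We need three identities. If $\sigma,\tau$ are small walls at distance $2$, with common neighbors $e,e'$, then
\begin{equation}\label{square}
h_\sigma+h_\tau=h_e+h_{e'}+2\gamma .
\end{equation}
If $\tau_j$ denotes the neighbor which differs from a wall $\sigma$ in place $j$, then
\begin{equation}\label{edge}
h_\sigma-h_{\tau_j}=2\sigma_jc_j-\ell_\sigma+\ell'_\sigma,
\end{equation}
\begin{equation}\label{star}
h_{\tau_1}+h_{\tau_2}+h_{\tau_3}+h_{\tau_4}=2h_\sigma+2\ell_\sigma-4\ell'_\sigma .
\end{equation}

The $8$ walls with a given value of $\sigma_j$ form a {\it face\/}. A face splits into four {\it pairs\/} of walls at distance $3$. Each pair has total excess $2\sigma_jc_j-\alpha-\beta$, which we call the {\it overhang\/} of the face. A state is {\it boxed\/} if no overhang is positive, that is, if $|c_j|\le(\alpha+\beta)/2$ for all $j$. It is {\it tame\/} if $h_\sigma<2\ell'_\sigma$ for all $\sigma$.

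\subsection{Admissible States}

A state is {\it admissible\/} if it has one of three types.
\begin{itemize}
\item {\bf Type 0:\/} No large wall is violated.
\item {\bf Type 1:\/} Exactly one large wall $e$ is violated, $h_e<2\alpha$, and $e$ has a satisfied neighbor.
\item {\bf Type 2:\/} Two or three large walls and exactly one small wall $\sigma$ are violated, and $h_\sigma<2\alpha$.
\end{itemize}
A {\it tripod\/} is a type 1 state in which $e$ has three violated neighbors. The opposite of the fourth neighbor is the {\it idle wall\/} of the tripod.

\begin{lemma}\label{basic}
The following is true.
\begin{enumerate}
\item An admissible state violates at most one wall of some parity, and no violated wall has four violated neighbors. Conversely, a tame or boxed state with these properties is admissible.
\item A state violating at most three walls is boxed, tame and admissible.
\item If an admissible state violates two walls at distance $3$, then it is a tripod, and the two walls are $e$ and the idle wall.
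\item An admissible state is tame if it is boxed or is not a tripod. A type 1 state is tame if and only if $h_e<2\beta$.
\end{enumerate}
\end{lemma}

\startproof
By Equation \ref{square}, two violated large walls have a violated common neighbor. So in type 2 every violated large wall $e$ is a neighbor of $\sigma$, and $h_e<h_\sigma-2\gamma<2\beta$. Hence type 2 states are tame. Equation \ref{star} shows that type 0 states are tame, as are type 1 states with $h_e<2\beta$. Equation \ref{edge} shows that a boxed state is tame if each violated wall has a satisfied neighbor. Statement 1 follows from these facts.

If a face has nonnegative overhang, each of its four pairs contains a violated wall. This gives Statement 2. Two violated walls at distance $3$ give a face positive overhang, and among admissible states this needs type 1. The other three pairs then have their small walls violated, and these are neighbors of $e$. This gives Statement 3. In particular, a type 1 state which is not a tripod violates at most three walls. Statement 4 follows.
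\endproof

\subsection{The Moves}

The {\it move along\/} $\sigma$ replaces $c$ by $c-\ell_\sigma\sigma/2$ and $\ell'_\sigma$ by $\gamma$. It is a {\it step\/} if $\sigma$ is small and a {\it flip\/} if $\sigma$ is large. A step lowers the height and a flip preserves it. The change in $h_\tau$ depends only on the distance from $\tau$ to $\sigma$:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\mbox{distance}&0&1&2&3&4\\ \hline
\mbox{step}&-2\beta&0&0&2\beta&2\beta\\
\mbox{flip}&-2\alpha&-2\gamma&0&2\beta&2\alpha
\end{array}
\end{equation}
The new excess of $-\sigma$ is $-h_\sigma$. For a flip, the new excess of $-\tau$ is $-h_\tau$ for every neighbor $\tau$ of $\sigma$ as well. The table has the following consequence.

\medskip\noindent{\bf Lifting Rule:\/} {\it Suppose the target of a step along $\sigma$ is tame and satisfies $-\sigma$. Then the source is tame. It violates exactly $\sigma$ and those walls at distance $1$ or $2$ from $\sigma$ which the target violates.}
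\medskip

Two kinds of moves from an admissible state are {\it legal\/}.
\begin{itemize}
\item The flip along $e$ from a type 1 state. The target has type 0 and violates a neighbor of $-e$.
\item A step along a violated small wall $\sigma$, provided that all violated large walls are neighbors of $\sigma$ and the target is admissible.
\end{itemize}
We say that $\xi$ {\it terminates at\/} $\omega$ if a path of legal moves leads from $\xi$ to the terminal state $\omega$.

\begin{lemma}\label{legal}
Consider a step along a violated small wall $\sigma$.
\begin{enumerate}
\item From a state of type 0 or 2 it is legal, and the target is tame.
\item From a type 1 state which is not a tripod, it is legal if the target is tame, or if $\sigma$ has the largest excess among the small walls.
\end{enumerate}
\end{lemma}

\startproof
In all cases the source is tame and satisfies the walls at distance $3$ from $\sigma$. By the table, the target is tame provided that $h_\tau<2\gamma$ for the walls $\tau$ at distance $2$. This is clear in type 2, and follows from Equation \ref{square} in type 0.

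In type 2, the target violates no wall of the parity of $\sigma$ except possibly $\sigma$, which has a satisfied neighbor. So the target is admissible.

In type 0, the target satisfies $-\sigma$ and the neighbors of $\sigma$. Hence each violated wall has a satisfied neighbor. Let $y_1,...,y_4<\gamma$ be the values of the neighbors of $\sigma$ at the target. The walls of the parity of $\sigma$ take the values $\frac12\sum\pm y_i$, with an even number of minus signs, and $-\frac12\sum y_i<\beta$. Suppose two walls of the other parity are violated, say $y_3,y_4<-\gamma$. Then each of these values except $\frac12(y_1+y_2-y_3-y_4)$ is at most $-\frac12\sum y_i$. So at most one wall of the parity of $\sigma$ is violated, and the target is admissible.

In Statement 2 the source is boxed and violates $e,\sigma$ and at most one more wall $\tau$. The step preserves the total excess of each pair containing $\sigma$. So if the target still violates $\sigma$, it violates the same walls as the source, and is admissible. Otherwise $\tau$ is the only wall of its parity that the target can violate. The second common neighbor of $\sigma$ and $\tau$ is satisfied, so a tame target is admissible. Finally, if $h_\sigma\ge h_\tau>2\gamma$, Equation \ref{square} gives $h_\tau<\beta+\gamma$. Then $\gamma<\beta$ and $h_\tau<2\beta$, so the target has type 1.
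\endproof

Thus every admissible state is terminal or has a legal move. Two flips never occur in a row.

\section{Independence of the Choices}

The goal of this chapter is the following result.

\begin{theorem}\label{confluence}
If $\xi$ terminates at $\omega$ and $\xi\to\eta$ is a legal move, then $\eta$ terminates at $\omega$. In particular, $\omega$ is unique.
\end{theorem}

A {\it chain\/} is a sequence of legal moves, each traversed in either direction. In this chapter $\delta=|\beta-\gamma|$.

\subsection{Two Steps}

\begin{lemma}\label{twosteps}
The targets of two legal steps from a type 0 state are joined by a chain of states of smaller height.
\end{lemma}

\startproof
By symmetry the source is $(a+\beta,b,u,v;\beta,\alpha)$ with $b,u,v\ge0$, and the steps are along $A\mp U$. The targets are $\eta_\pm=(a,b,u\pm\beta,v;\beta,\gamma)$. Our hypotheses give
$$u<a,\hskip20pt a+v<\gamma,\hskip20pt b+u<\alpha .$$
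The state $\eta_\pm$ violates $A\pm U$, and the move along this wall leads to $\zeta=(a-\beta,b,u,v;\beta,\delta)$.

\medskip\noindent{\bf Case 1:\/} Suppose $\gamma<\beta$. If $b+v<\beta$, then $A\pm U$ is the only large wall violated by $\eta_\pm$, and both states flip legally to $\zeta$.

If $b+v>\beta$, then $\eta_\pm$ also violates $B+V$, so it has type 2. Its violated small wall is a common neighbor of $A\pm U$ and $B+V$. Since $A+V$ is satisfied, this wall is $B\pm U$. The steps along it lead to $(a,b-\gamma,u\pm\delta,v;\delta,\gamma)$. These are also the targets of the steps along the violated walls $A\mp U$ from
$$(a+\delta,b-\gamma,u,v;\delta,\beta).$$
This state has type 0, because $a+\delta+v<\beta$, and $b-\gamma+u<\beta$, and $\gamma-b+u<\gamma-\beta+u+v<\beta$.

\medskip\noindent{\bf Case 2:\/} Suppose $\gamma>\beta$. The only large walls which $\eta_\pm$ can violate are $B\pm U$ and $-B\pm U$, with excesses $b\pm u-\delta$ and $-b\pm u-\delta$. Both are neighbors of $A\pm U$. If $b-u<\delta$, then $\eta_-$ has type 0. Hence $\zeta$ is admissible and both steps to $\zeta$ are legal.

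If $b-u>\delta$, then $B\pm U$ is the only large wall violated by $\eta_\pm$. The flips lead to $(a,b-\gamma,u\mp\delta,v;\delta,\gamma)$. From there, the steps along the violated walls $A\mp U$ both lead to $(a-\delta,b-\gamma,u,v;\delta,\beta)$.
\endproof

\subsection{Twins}

Two admissible states are {\it twins\/} if, up to symmetry, they have the form
$$\eta=(t+\gamma,b,u,v;\gamma,\beta),\hskip20pt \eta'=(t-\beta,b+\beta-\gamma,u,v;\beta,\gamma),$$
\begin{equation}\label{twin}
|u|<\beta+b,\hskip20pt |v|<\gamma-b .
\end{equation}
Here $\beta$ and $\gamma$ are the parameters, in either order. Equation \ref{twin} says that the walls $-B\pm U$ and $B\pm V$, which have the same excess in both states, are satisfied.

\begin{lemma}\label{maketwin}
The target of a legal step from a type 1 state is the twin of a state obtained by the flip followed by a legal step.
\end{lemma}

\startproof
We can assume that $e=(++++)$, that the step is along $\sigma=(+-++)$, and that $\tau=(-+++)$ is satisfied. Let $\eta$ be the target of the step. Let $\eta'$ result from the flip and the step along $-\tau$. The two states have the required parameters, and differ by $(\gamma,\beta,0,0)$ in the $c$-coordinates. The four walls above are $\tau$, $-\sigma$, and two neighbors of $\sigma$ other than $e$. All are satisfied by $\eta$.
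\endproof

\begin{lemma}\label{twins}
Twins of height $H$ are either joined by a chain of height at most $H$, or step legally to twins of smaller height.
\end{lemma}

\startproof
Negating $A$ and exchanging the two states swaps the roles of $\beta$ and $\gamma$. So assume $\gamma<\beta$, and also $u,v\ge0$. Here are the excesses of the remaining large walls, and of two small walls, in each state.
$$\begin{array}{ll|ll}
\eta&&\eta'&\\ \hline
A\pm V&t-\delta\pm v&-A\pm U&-t\pm u\\
-A\pm V&-t\pm v-\beta-\gamma&A\pm U&t\pm u-2\beta\\
B\pm U&b\pm u-\beta&-B\pm V&-b-\delta\pm v-\beta\\ \hline
A\pm U&t\pm u&-A\pm V&\delta-t\pm v
\end{array}$$
Neither state violates two walls of each parity. Hence
$$\min(-u,\delta-v)<t<\max(u,\delta+v).$$
So $t$ lies in $I=(-u,u)$, or in $I'=(\delta-v,\delta+v)$, or between them. The symmetry $(A,B,U,V)\to(-A,-B,V,U)$ exchanges the roles of $\eta$ and $\eta'$, and of $I$ and $I'$. If $t\in I\cup I'$, we may therefore assume that $t\in I$ and $I\not\subset I'$. This leaves two cases. Define
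$$\theta=(t,b,u-\gamma,v;\gamma,\delta),\hskip20pt \kappa=(t,b+\delta,u-\beta,v;\beta,\delta).$$
We get $\theta$ from $\eta$ by the step along $A+U$, and from $\kappa$ by the step along $B-U$. Both walls are violated in both cases below.

\medskip\noindent{\bf Case 1:\/} Suppose $|t|<u$ and $v<u+\delta$. By Equation \ref{twin}, the large walls violated by $\eta$ are among $A\pm V$ and $B+U$, all neighbors of $A+U$. Those violated by $\eta'$ are $-A+U$ and possibly $A+U$.

If $\eta'$ satisfies $A+U$, it flips legally to $\kappa$. Then $\kappa$ has type 0, so $\theta$ is admissible, and $\eta'\to\kappa\to\theta\leftarrow\eta$ is a chain.

Otherwise $\eta'$ has type 2, and its violated small wall must be $B+U$. In particular it satisfies $-A+V$, so $t>\delta+v$ and $\eta$ has type 2 as well. The legal steps from the two states lead to $\theta$ and to
$$(t-\beta,b+\delta-\gamma,u-\gamma,v;\delta,\gamma).$$
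These are twins. The one new inequality, $\gamma-u<\delta+b$, says that $\eta'$ violates $B+U$.

\medskip\noindent{\bf Case 2:\/} Suppose $u<t<\delta-v$. Both $\eta$ and $\eta'$ have type 0, so $\eta\to\theta$ is legal. The state $\kappa$ violates $A-U$, and the flip along this wall leads to $\eta'$. Also, $\kappa$ satisfies the neighbor $A-V$. Hence $\kappa$ has type 1. Since $B-U$ is a neighbor of $A-U$, we get the chain $\eta\to\theta\leftarrow\kappa\to\eta'$.
\endproof

\subsection{Proof of Theorem \ref{confluence}}

Call two states {\it equivalent\/} if both or neither terminate at $\omega$. The heights of all states arising from $\xi$ in the lemmas above belong to one sequence, which decreases to $0$. We prove the following statements for each height $H$ in the sequence.
\begin{enumerate}
\item A type 0 state of height $H$ is equivalent to all its legal targets.
\item The same is true for states of type 1 and type 2.
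\item Twins of height $H$ are equivalent.
\end{enumerate}
They are trivial when $H$ is less than the height of $\omega$, so we assume them for all smaller heights. For the first two, it suffices to show that any two legal targets are equivalent. Lemma \ref{twosteps} gives Statement 1. A type 2 state has only one legal move. For type 1 we use Lemma \ref{maketwin}, Statement 1 at height $H$, and Statement 3 at a smaller height. Finally, Lemma \ref{twins} gives Statement 3. \endproof

\section{The Invariant Tiling}

\subsection{The Compactification}

We recall the compactification from [{\bf S1\/}], in coordinates adapted to the algorithm. Let $s_k=s$ for even $k$ and $s_k=1$ for odd $k$. We identify $c\in\R^4$ with the state $(c;1,s)$. Define
$$\pi_k=(A+iB)+(-i)^k(V+iU).$$
These maps satisfy $\pi_{k+1}=\pi_k-i(\pi_k-\pi_{k-1})$. The $16$ walls are the functions $[k,\epsilon]={\rm Re}(\overline\epsilon\,\pi_k)$, with $k\in\Z/4$ and $\epsilon^4=1$. The wall $[k,\epsilon]$ has parameter $s_k$. Let $Q\subset\C$ be the square $(-1,1)^2$ and define
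$$X_k=\{c|\ \pi_{k-1}(c)\in s_{k-1}Q,\ \pi_k(c)\in s_kQ\}.$$
Let $f_k:X_k\to X_{k+1}$ be the piecewise translation which fixes $\pi_k$ and reduces $\pi_{k+1}$ modulo $2s_{k+1}\Z[i]$. Then $f=f_3f_2f_1f_0$ is a PET on $X_0$.

Given $p\in\C$, let $m_{-1}$ and $m_0$ be the centers of the unit square and the $s$-square containing $p$. Define $\Psi(p)\in X_0$ by
$$\pi_{-1}=2(p-m_{-1}),\hskip20pt\pi_0=2(p-m_0).$$
The map $\Psi$ is injective because $s$ is irrational. It carries each intersection of two squares, by a similarity, onto the intersection of $X_0$ with a slice.

We have $\Psi\circ g_{s,z}=f\circ\Psi$. To see this, let $p_k$ be the image of $p$ after $k$ turns, and let $m_k$ be the center of the square used in the next turn. The numbers $w_k=2i^k(p_k-m_k)\in s_kQ$ also equal $2i^{k+1}(p_{k+1}-m_k)$. Hence
$$w_{k+1}-w_k+i(w_k-w_{k-1})=2i^{k+1}(m_{k-1}-m_{k+1})\in2s_{k+1}\Z[i],$$
which is the rule defining $f_k$.

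Up to scaling, $X_0$ is the fundamental cube of the torus in [{\bf S1\/}], and $X_1$ is the domain of the double lattice PET there. Our tiles will be respected by each $f_k$, so either model can be used.

\begin{lemma}\label{invariant}
States in $X_k$ are boxed and admissible. The state $c\in X_k$ terminates at $\omega$ if and only if $c'=f_k(c)$ does.
\end{lemma}

\startproof
By symmetry take $k=0$. Each $2c_j$ is a signed sum of a coordinate of $\pi_0$ and a coordinate of $\pi_{-1}$, and likewise with $\pi_1$ in place of $\pi_{-1}$. So $c$ and $c'$ are boxed. Since $\pi_2=\pm i\pi_0+(1\mp i)\pi_{\pm1}$, the walls $[2,\epsilon]$ have excess less than $2s_1$ at both states.

Write $\pi_1(c')=\pi_1(c)-2s_1n$. Then $\pi_{-1}(c')=\pi_{-1}(c)+2is_1n$. If $n=0$, then $c=c'$ violates no wall with parameter $s_1$. By Equation \ref{square} it has type 0 or 1.

Otherwise write $n=\epsilon_1+...+\epsilon_m$ as a shortest sum of units. Let $\xi$ be the state with $\pi_1=\pi_1(c)$ and $\pi_{-1}=\pi_{-1}(c')$, and with the parameter $s_0$ increased to $s_0+ms_1$. A step along $[\pm1,\epsilon]$ subtracts $2s_1\epsilon$ from $\pi_{\pm1}$ and fixes $\pi_{\mp1}$. So the steps along the walls $[-1,i\epsilon_t]$ lead from $\xi$ to $c$, and those along the walls $[1,\epsilon_t]$ lead from $\xi$ to $c'$. Each step is along a violated wall. By Lemma \ref{legal} and Theorem \ref{confluence}, it suffices to show that each step starts at a type 0 state.

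These steps never decrease the excess of the walls $[0,\cdot]$ and $[2,\cdot]$, so we need only check the last step. Say it leads to $c$, along $\sigma=[-1,i\epsilon]$. The walls $[0,\cdot]$ are satisfied at $c$. A wall $[2,\cdot]$ at distance $3$ from $\sigma$ has excess less than $2s_1$ at $c$, so it was satisfied before the step. A wall $[2,\cdot]$ neighboring $\sigma$ is at distance $3$ from $[1,\epsilon]$, which $c$ violates. It is satisfied because $c$ is boxed. The argument for $c'$ is the same.
\endproof

\subsection{Persistence of Paths}

A legal path is {\it regular\/} if no step starts at a tripod, and each flip, along $e$ say, is followed by a step along a neighbor of $-e$. By Lemma \ref{legal}, a regular path can be extended unless it ends at a terminal state.

Say that $\xi+y$ {\it agrees\/} with an admissible state $\xi$ if it is admissible, is tame whenever $\xi$ is tame, and violates the same walls as $\xi$. If $\xi$ is a tripod, we allow the two states to differ on the idle wall.

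\begin{lemma}\label{idle}
Suppose a legal step along $\sigma$ leads from a non-tripod to a tripod. Then the idle wall is $\sigma$ or lies at distance $3$ from $\sigma$. In the latter case the source does not have type 0.
\end{lemma}

\startproof
Let $e$ be the violated large wall of the target. Let $\tau_1$ be its satisfied neighbor and $\tau_2,\tau_3,\tau_4$ the others, so that $-\tau_1$ is idle. We know that $-\sigma$ is not one of $e,\tau_2,\tau_3,\tau_4$. The source violates $\sigma$, and those of these four walls within distance $2$ of $\sigma$. Let $d$ be the distance from $\sigma$ to $-\tau_1$.

If $d=1$, then $\sigma$ is at distance $2$ from $e$ and neighbors two of $\tau_2,\tau_3,\tau_4$, so the source violates two walls of each parity. If $d=2$, then $\sigma$ is one of $\tau_2,\tau_3,\tau_4$, and the source is a tripod. If $d=4$, the source violates $e$ and all its neighbors. These cases are impossible. If $d=3$, then $\sigma$ neighbors one of $\tau_2,\tau_3,\tau_4$, which is a violated large wall of the source.
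\endproof

\begin{lemma}[Persistence]\label{persist}
Let $\xi_0\to...\to\xi_n$ be regular. If $\xi_n+y$ agrees with $\xi_n$, then each $\xi_m+y$ agrees with $\xi_m$, and the translated path is regular.
\end{lemma}

\startproof
We work backwards. Suppose first that $\xi_m\to\xi_{m+1}$ is a step along $\sigma$. By Lemma \ref{idle}, the states $\xi_{m+1}$ and $\xi_{m+1}+y$ agree on $-\sigma$ and on the walls at distance $1$ or $2$ from $\sigma$. So $\xi_m$ and $\xi_m+y$ agree on all walls except possibly those at distance $3$, which $\xi_m$ satisfies. If $\xi_m$ has type 0 or 2, then $\xi_{m+1}+y$ is tame and the Lifting Rule applies. If $\xi_m$ has type 1, it violates at most three walls. A violated wall at distance $3$ from $\sigma$ would force $\xi_m+y$ to violate four walls within distance $2$ of $\sigma$, one from each pair of a face. So again the two states violate the same walls, and Lemma \ref{basic} applies.

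Now suppose the move is a flip along $e$. Since $\xi_{m+1}+y$ has type 0 and violates the same walls as $\xi_{m+1}$, the state $\xi_m+y$ has type 1 and agrees with $\xi_m$ on $e$ and its neighbors. By Lemma \ref{basic} the two states agree on all non-idle walls. The flip and the next step together lower $h_e$ by $2\beta$. So $\xi_m$ is tame if and only if $\xi_{m+2}$ satisfies $e$, and likewise for the translates. By Lemma \ref{idle}, $e$ is not idle for $\xi_{m+2}$. Hence $\xi_m+y$ is tame if $\xi_m$ is.
\endproof

\subsection{The Tiles}\label{tiles}

If $c\in X_k$ terminates at $\omega=(c^*;\ell_+,\ell_-)$, we define its {\it tile\/} to be
$$T=c-c^*+P(\ell_+,\ell_-).$$
By Theorem \ref{confluence}, there is a regular path from $c$ to $\omega$. The state $c$ violates at most two walls of each parity, so it is not a tripod. By the Persistence Lemma, every generic point of $T$ violates the same walls as $c$, and terminates with the same tile $T$. Hence $T\subset X_k$, and distinct tiles in $X_k$ are disjoint.

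Write $f_k(c)=c+t$. By Lemma \ref{invariant}, the tile of $f_k(c)$ is $T+t$. Since $T+t\subset X_{k+1}$, the map $f_k$ is defined on all of $T$ and equals translation by $t$ there.

Legal paths from the parameters $(1,s)$ to given parameters $(\ell_+,\ell_-)$ have bounded length. So only finitely many tiles have these parameters, and $f$ permutes them. Thus every tile is periodic. This proves Statements 1 and 2 of Theorem \ref{tiling}.

\subsection{Proof of Theorem \ref{cf}}

Call a rectangle of states {\it standard\/} if it has the form
$$v=0,\hskip15pt |u|=\gamma,\hskip15pt |a|<\ell_-,\hskip15pt |b|<\ell_+ .$$
By symmetry suppose that $\ell_+=\alpha$ and $u=\gamma$. These states have type 0. The only walls they can violate are $\pm B+U$, and this happens when $\pm b>\beta-\gamma$. The step along $\pm B+U$ carries that part of the rectangle onto the standard rectangle with $\ell_+=\gamma$.

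We halve lengths, to match the plane. Then a standard rectangle measures $\alpha\times\beta$. Each of its two ends of size $\gamma\times\beta$ steps onto a standard rectangle. If $\gamma<\beta$, the part between the ends is exactly the terminal part.

On $(0,s)^2$ we have $\Psi(x+iy)=(2x-s,2y-1,1-s,0;1,s)$. So this square is part of the standard rectangle $(0,r_1)\times(0,r_0)$. Repeatedly taking the end at the origin, we reach an $r_{k-1}\times r_k$ standard rectangle in the corner, for each $k\ge2$. Its long side is horizontal when $k$ is even. Now take the far end $j$ times and the near end $a_k-1-j$ times. The long side becomes the interval $(jr_k,(j+1)r_k+r_{k+1})$, and the terminal part lies over $I_{kj}$. \endproof

\section{Density in Every Slice}

Here we prove the following result. Throughout the chapter, translation vectors $y$ are parallel to the slices.

\begin{theorem}\label{dense}
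An open disk of admissible states in a slice contains a terminating state.
\end{theorem}

\subsection{Positive Slack}

The {\it slack\/} of a slice is $\Lambda=\alpha+\beta-|u|-|v|$. It is positive exactly when the four faces $\sigma_3=\pm1$ and $\sigma_4=\pm1$ have negative overhang.

\begin{lemma}\label{lean}
If $\eta$ has positive slack, there is a tame terminating state $\eta+y$ with $N(\eta+y)\subset N(\eta)$.
\end{lemma}

\startproof
Assume $u,v\ge0$. Within the slice, the $8$ walls involving $A$ depend only on $a$, and the other $8$ only on $b$. If $u<\ell_+$ and $v<\ell_-$, no $A$-wall is violated for $a$ near $0$. Otherwise, say $u\ge\ell_+$. Then every state of the slice violates one of $\pm A+U$. Since $\Lambda>0$, the wall $\pm A+U$ is the only violated $A$-wall when $\pm a$ is slightly larger than $u-\ell_+$. The case $v\ge\ell_-$, and the $B$-walls, are similar.

Call a state {\it lean\/} if it violates the fewest possible $A$-walls and $B$-walls in its slice. Lean states violate at most two walls, so they are tame and admissible. We have just seen that some lean state violates a subset of $N(\eta)$. We claim that any lean state has a terminating translate with the same violated walls.

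If $u,v<\beta$, a lean state is terminal. Otherwise, by symmetry, $\ell_+=\beta\le u$ and the violated $A$-wall is $A+U$. The step along this wall leads to the slice with $u-\beta\ge0$ and $\gamma$ in place of $u$ and $\alpha$. The slack is unchanged, and so are the inequalities that force a violated $B$-wall. In the new slice, choose a lean state which violates the same $B$-walls as before, and no $A$-wall other than $A+U$ or $-A+V$. By induction we can take it to be terminating. By the Lifting Rule, its preimage under the step violates the same walls as the given lean state, and the step is legal.

The induction is well founded because $\Lambda$ stays constant and is at most $\alpha+\beta$, which tends to $0$.
\endproof

\begin{lemma}\label{double}
Let $\xi$ have type 1, and let $\rho$ be a satisfied neighbor of its wall $e$. Let $\eta$ result from the flip and the step along $-\rho$, and suppose that $\eta$ has positive slack. Then there is a terminating type 1 state $\xi+y$ which violates $e$, satisfies $\rho$, violates each neighbor of $e$ that $\xi$ violates, and is tame if $\xi$ is tame.
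\end{lemma}

\startproof
Take $y$ from Lemma \ref{lean}, applied to $\eta$. By the Lifting Rule, the translate of the intermediate state violates $-\rho$, and violates no wall which the intermediate state satisfies. So it has type 0, and the assertions about walls follow from Equation \ref{table}. As in the Persistence Lemma, tameness amounts to $e$ being satisfied after the two moves.
\endproof

\subsection{Excluding Tripods}

Suppose that Theorem \ref{dense} fails for a disk $\Delta$. Let $\Delta_1\subset\Delta_2\subset\Delta$ be concentric disks of distinct radii. Admissible states satisfy $|c|\le C\alpha$ for an absolute constant $C$. Fix $\alpha_0$ so that $100C\alpha_0$ is less than the differences of the radii. Call a state {\it deep\/} if it has height less than $\alpha_0$ and is the end of a regular path starting in $\Delta_2$. By the Persistence Lemma, a state which agrees with a deep state is reached from $\Delta$, and so does not terminate.

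\begin{lemma}\label{notripod}
Every deep state has positive slack, and no deep state is a tripod.
\end{lemma}

\startproof
Let $\xi$ be a deep tripod. Let $\eta$ result from the flip and the step along the idle wall. If $\eta$ had positive slack, Lemma \ref{double} would give a terminating state which agrees with $\xi$. Hence
\begin{equation}\label{slack}
\Lambda(\eta)\le0 .
\end{equation}
Since $\eta$ is deep, it remains only to show that deep states have positive slack.

First we extract more from Equation \ref{slack}. Let $F$ be the face containing the violated walls of $\xi$. The state $\eta$ satisfies the four neighbors of the idle wall and the opposites of the idle wall and of the three violated neighbors of $e$. These $8$ walls include a pair from every face except $F$. So it is $F$ which has nonnegative overhang at $\eta$. The two moves lower the overhang of $F$ by $2\gamma$. Hence, at a deep tripod, $F$ has overhang at least $2\gamma$.

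Now suppose a deep state has $\Lambda\le0$. Say the face $F=\{\sigma_3=1\}$ has overhang $\epsilon=u+v-\alpha-\beta\ge0$. The state lies in a small disk $D$ of deep states in the same slice. Every pair in $F$ contains a violated wall. Let $S$ be the set of violated large walls in $F$. By Lemma \ref{basic} there are three possibilities.
\begin{itemize}
\item $S$ is empty. The state has type 0 and violates all small walls of $F$. The large walls of $F$ have total excess $2\epsilon-2\gamma$, so $\epsilon<\gamma$.
\item $|S|=1$. The state is a tripod, so $\epsilon\ge2\gamma$.
\item $|S|=3$. The state has type 2, and its violated small wall is in $F$.
\end{itemize}

We claim that $S$ is constant on $D$. The first two possibilities cannot both occur, since $\epsilon$ is constant. By symmetry, the large walls of $F$ are $\pm A+V$ and $\pm B+U$. Unless $u$ or $v$ equals $\alpha$, they meet the slice in distinct lines, so $S$ changes by one element at a time and must be constant. Suppose, say, that $v=\alpha$. Then $u\ge\beta$, and every state violates a large $A$-wall, a small $A$-wall and a small $B$-wall. So it is a tripod and violates no large $B$-wall. But then $u<\alpha$ and $\epsilon=u-\beta<\gamma$, a contradiction.

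So we can extend the regular path in the same way on all of $D$. We either step along a wall of $F$, which preserves $\epsilon$, or make the two moves above, which leave $\epsilon\ge0$. We can repeat this forever. This gives translates of $D$ consisting of admissible states of arbitrarily small height, which contradicts $|c|\le C\alpha$.
\endproof

\subsection{Proof of Theorem \ref{dense}}

Start at a deep state, or at the flip of a deep type 1 state, and keep stepping along the small wall of largest excess as long as it is violated. Call this a {\it run\/}. By Lemmas \ref{legal} and \ref{notripod}, the steps are legal and the states are tame. A run either goes on forever or ends at a {\it spike\/}, a state which violates one large wall and nothing else.

Let $\eta_0\to...\to\eta_n$ be part of a run, with steps along $\sigma_0,...,\sigma_{n-1}$. Let $E$ be a set of walls containing no $-\sigma_m$. Suppose that
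\begin{equation}\label{lift}
\eta_n+y\ \mbox{is tame},\hskip20pt N(\eta_n+y)\subset N(\eta_n)\cup E .
\end{equation}
By the Lifting Rule, the same holds with any $m$ in place of $n$, and $\eta_m+y$ violates $\sigma_m$. We make two observations.
\begin{enumerate}
\item[(i)] If $\eta_0+y$ is deep, or is the flip of a deep state and $n\ge1$ with $\sigma_0$ allowed in a regular path, then the translated steps are legal and $\eta_n+y$ is deep. This follows by induction from Lemmas \ref{legal} and \ref{notripod}.
\item[(ii)] A wall violated by $\eta_0$ stays at distance $1$ or $2$ from each $\sigma_m$ until it is used for a step. Until then its excess is constant, both along the run and along the translated run.
\end{enumerate}

Take a regular path from $\Delta_1$ to a deep state $\eta_0$, and start a run there. Suppose the run is infinite. Take $n$ large, and apply Lemma \ref{lean} to $\eta_n$. The vector $y$ is so short that $\eta_0+y$ is deep. By (i), with $E$ empty, the terminating state $\eta_n+y$ is deep. This is a contradiction.

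So the run ends at a spike $\xi$, with wall $e$. Let $\rho=-e$. The flip of $\xi$, which we now call $\eta_0$, violates exactly the four neighbors $\tau_1,...,\tau_4$ of $\rho$. Start a second run at $\eta_0$. By the same argument it ends at a spike $\eta_n$, with wall $e'$.

Suppose that $\eta_0+y$ violates $\tau_1,...,\tau_4$ and satisfies $\rho$. Then $\xi+y$ violates $e$ and none of its neighbors. By Equation \ref{square} it violates no other large wall, and by considering faces it violates nothing else. So $\xi+y$ agrees with $\xi$. It is then deep, and (i) applies.

\medskip\noindent{\bf Case 1:\/} Suppose the second run uses all of $\tau_1,...,\tau_4$. Apply Lemma \ref{lean} to $\eta_n$ and take $E$ empty. Then $\eta_0+y$ satisfies $\rho$, and by (ii) it violates each $\tau_k$. So the terminating state $\eta_n+y$ is deep, a contradiction.

\medskip\noindent{\bf Case 2:\/} Suppose some $\tau_k$ is not used. By (ii) it is $e'$, and the other three are used. Thus $\rho$ is a satisfied neighbor of $e'$ at $\eta_n$. Let $E$ consist of the other three neighbors of $e'$. By (ii), each $-\sigma_m$ is at distance at least $2$ from $e'$, so it is not in $E$. Lemmas \ref{double} and \ref{notripod} give a tame terminating type 1 state $\eta_n+y$ which violates $e'$ and satisfies $\rho$. If it is not a tripod, Equation \ref{lift} holds.

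If it is a tripod, we replace $y$ by $ty$. Here $t\in(0,1)$ is just past the first time at which all walls of $E$ have nonnegative excess. At that time the idle wall has negative excess, since otherwise its face would have positive overhang and all walls of $E$ would already be violated. By convexity, the new state is a tame tripod which violates $e'$ and satisfies $\rho$. Equation \ref{lift} holds for it.

In either situation $\eta_0+y$ satisfies $\rho$, and by (ii) it violates each $\tau_k$. So $\eta_n+y$ is deep. But it either terminates or is a tripod. This contradiction finishes the proof. \endproof

\section{Full Measure}

\begin{theorem}\label{measure}
In every slice, almost every state of $X_0$ terminates.
\end{theorem}

By \S\ref{tiles}, this gives Statement 3 of Theorem \ref{tiling}, using Fubini's theorem for the whole domain. Since $\Psi$ is an injective conjugacy, it also gives Theorem \ref{main}.

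Suppose that Theorem \ref{measure} fails. The non-terminating states of some slice of $X_0$ then have a Lebesgue density point $x$, which we take to be one of them. We get a contradiction by finding, at arbitrarily small scales, terminating disks whose radius is comparable to their distance from $x$.

\subsection{Paths with Few Flips}

\begin{lemma}\label{boxed}
A boxed admissible state which is not terminal has a legal move to a boxed state. If $\alpha>5\beta$, the move can be taken to be a step.
\end{lemma}

\startproof
By Equation \ref{edge}, a step along $\sigma$ has a boxed target if $h_\sigma\ge h_e$ for all neighbors $e$ of $\sigma$. A flip along $e$ has a boxed target if $h_\sigma\le h_e+2\gamma$ for all neighbors $\sigma$ of $e$. This handles type 0 and, by Equation \ref{square}, type 2.

In type 1, let $\sigma$ be the neighbor of $e$ with the largest excess. If $h_\sigma\le h_e+2\gamma$ we can flip. Otherwise Equation \ref{square} shows that no other neighbor is violated, and the step along $\sigma$ is legal by Lemma \ref{legal}. If $\alpha>5\beta$, Equation \ref{star} gives $3h_\sigma>2\alpha-4\beta$, so $h_\sigma>2\beta>h_e$. The step along $\sigma$ then has a boxed target which still violates $\sigma$. This target violates the same walls as the source, so it is admissible.
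\endproof

For $\lambda=mr_0+nr_1\in L$, let $\|\lambda\|=|n|$. The numbers $q_k=\|r_k\|$ satisfy
$$q_{k+1}=a_kq_k+q_{k-1},\hskip20pt q_kr_{k-1}+q_{k-1}r_k=r_0 .$$
Apply Lemma \ref{boxed} to a non-terminating state of $X_0$ until the parameters are $\{r_{k-1},r_k\}$. Call the result its $k$th {\it descendant\/}. In passing from $\{r_{i-1},r_i\}$ to $\{r_i,r_{i+1}\}$ we make at most $a_i$ steps with $\ell_\sigma=r_i$, and at most $8$ other moves, each with $\|\ell_\sigma\|\le q_{i+1}$. Since $q_1+...+q_k\le4q_k$, the whole path satisfies
\begin{equation}\label{denom}
\sum\|\ell_\sigma\|\le36\,q_k .
\end{equation}

\subsection{Bounded Partial Quotients}

Suppose that the $a_k$ are bounded. By Equation \ref{denom}, the legality of a path as above depends only on the signs of expressions $\sigma\cdot c-\lambda$ with $\lambda\in L$ and $\|\lambda\|\le100q_k$. Because $s$ is badly approximable, these numbers $\lambda$ are separated by a constant times $r_{k-1}$. So the disk of radius $r_{k-1}$ about $x$ meets boundedly many of the corresponding lines. It contains a disk $\Delta_k$ of radius $\epsilon r_{k-1}$ which meets none of them, with $\epsilon>0$ independent of $k$.

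The proportion of terminating states in $\Delta_k$ tends to $0$. The path of a non-terminating state in $\Delta_k$ is legal on all of $\Delta_k$. Follow it, and rescale the image to have height $1$. We get disks of admissible states of radius $\epsilon$, with bounded coordinates. On a subsequence, these disks and their parameters converge. The limiting ratio of parameters is irrational, since the $a_k$ are bounded.

Admissibility and legality are determined by finitely many inequalities, all strict at a generic state. So the limit disk consists of admissible states. By Theorem \ref{dense} one of them terminates. Its path remains legal, and ends at a terminal state, for all nearby coordinates and parameters. Hence a definite proportion of $\Delta_k$ terminates along the subsequence, a contradiction.

\subsection{Unbounded Partial Quotients}

Now let $k\to\infty$ through values with $a_k\to\infty$, and put $\alpha=r_{k-1}$ and $\beta=r_k$. Let $x'$ be a non-terminating state in the slice of $x$, with $|x'-x|\le2\alpha$. Let $c$ and $c'$ be the $k$th descendants of $x$ and $x'$. Put $\widehat c=c+x'-x$ and $w=\widehat c-c'$.

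By Equation \ref{table}, moves preserve each excess modulo $2L$. So, for each wall $\sigma$, the number $\sigma\cdot w$ is congruent modulo $2L$ to the difference of the parameters of $\sigma$ at $c$ and at $c'$. Comparing neighbors gives $w_j\in L$. Thus
$$w=\alpha n+\beta n',\hskip20pt n,n'\in\Z^4 .$$
Moreover, $c$ and $c'$ have the same large walls if and only if $\sum n_j$ is even. We have $|w_j|\le4\alpha$, and $\|w_j\|\le36q_k$ by Equation \ref{denom}. Therefore
$$|n'_j|\,r_0\le q_{k-1}|w_j|+r_{k-1}\|w_j\|\le40\,r_0 .$$
Rescale so that $\alpha=1$ and $\beta\to0$. Then $c'=\widehat c-n+O(\beta)$. In each of the next two cases we find a square of states $x'$, of side $1/50$, for which this is impossible.

\medskip\noindent{\bf Case 1:\/} Suppose $|c_3|+|c_4|\le1/20$. Choose $x'$ with $|\widehat c_1|,|\widehat c_2|<1/100$. Since $c'$ is boxed, $n=0$ and $|c'|<1/10$. Now step along violated small walls as long as possible. The small walls are, up to sign, four orthogonal vectors, and each step moves one of the four corresponding values towards $0$ by $2\beta$. So $|c'|$ decreases, and there are at most $2|c'|/\beta+2$ steps. The large parameter stays above $3/4$, and all the states have type 0. Hence $c'$ terminates, a contradiction.

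\medskip\noindent{\bf Case 2:\/} Suppose $|c_3|+|c_4|>1/20$. Let $e$ be a large wall of $c$ with $e_3c_3\ge0$ and $e_4c_4\ge0$. Choose $x'$ with $|\widehat c_j-e_j/2|<1/100$ for $j=1,2$. Then
$$\sum_j|\widehat c_j-e_j/2|\le0.97+O(\beta).$$
Since $c'$ is boxed, $e'=e-2n$ is again a wall. By the parity statement above, it is a large wall of $c'$. But $e'\cdot c'\ge2-0.97-O(\beta)$, so its excess is more than $2\beta$. This contradicts the fact that boxed admissible states are tame.

\medskip
In both cases all generic states of the square terminate. So $x$ is not a density point of the non-terminating states. This completes the proof of Theorem \ref{measure}, and with it the proofs of Theorems \ref{main} and \ref{tiling}. \endproof

\section{References}

\noindent[{\bf AKT\/}] R. Adler, B. Kitchens, and C. Tresser, {\it Dynamics of non-ergodic piecewise affine maps of the torus\/}, Ergodic Theory Dynam. Systems {\bf 21\/} (2001) 959--999.

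\medskip\noindent[{\bf Hoo\/}] W. P. Hooper, {\it Renormalization of polygon exchange maps arising from corner percolation\/}, Invent. Math. {\bf 191\/} (2013) 255--320.

\medskip\noindent[{\bf N\/}] M. H. A. Newman, {\it On theories with a combinatorial definition of ``equivalence''\/}, Ann. of Math. {\bf 43\/} (1942) 223--243.

\medskip\noindent[{\bf S1\/}] R. E. Schwartz, {\it Square Turning Maps and their Compactifications\/}, arXiv:1307.0646 (2013).

\medskip\noindent[{\bf S2\/}] R. E. Schwartz, {\it The Octagonal PETs\/}, Mathematical Surveys and Monographs {\bf 197\/}, Amer. Math. Soc. (2014). See also arXiv:1209.2390 and arXiv:1210.0179.

\end{document}
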